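\documentclass[12pt]{article}
\title{On the local triviality of deformations of {\bf Q}-factorial symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Namikawa's paper [Na~4].
By a {\em projective symplectic variety} we mean a connected normal complex
projective variety $Z$, together with a closed non-degenerate holomorphic
2-form $\omega$ on its regular locus $U$ which acquires no poles on a
resolution of $Z$. One calls $Z$ {\bf Q}-{\em factorial} when every Weil
divisor has a positive multiple which is Cartier. Deformations are taken in
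the analytic category, over a germ $(S,0)$ which may be singular or
non-reduced.

Namikawa asked in [Na~2] whether the singularities of such a variety can be
smoothed when they are {\bf Q}-factorial and terminal. In [Na~4] he showed
that they cannot be changed at all:
\vspace{0.2cm}

{\bf Main Theorem}. {\em Suppose that the projective symplectic variety $Z$ is
{\bf Q}-factorial and terminal. Then every flat deformation $\cZ \to (S,0)$ of
$Z$ is locally trivial: for each $z \in Z$ one has
$(\cZ,z) \cong (Z,z) \times (S,0)$ over $S$. When $S$ is Artinian, one even has
$\cZ\vert_V \cong V \times S$ for each Stein open set $V \subset Z$.}
\vspace{0.2cm}

We show that every infinitesimal deformation of $Z$ is glued from trivial
pieces by exponentials of Hamiltonian vector fields. There are two reasons for
this. First order deformations are detected on a non-singular projective
threefold $W \subset U$, and classical Hodge theory on $W$ shows that they are
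all Hamiltonian. Next, a Hamiltonian gluing always extends one order further,
because constants are central for the Poisson bracket.

Two facts which enter the proof in [Na~4] as inputs now come out as
consequences. We record them in the last section, for $Z$ as in Main Theorem
with $\dim Z \geq 4$.
\vspace{0.2cm}

{\bf Corollary 1} (cf. [Na~1]). {\em The Kuranishi space of $Z$ is smooth. Its
tangent space is $H^1(W,\Omega^1_W)$.}
\vspace{0.2cm}

{\bf Corollary 2} (cf. [Na~2]). {\em For every infinitesimal deformation $\cZ$
of $Z$, the form $\omega$ extends to a relative symplectic form on
$\cZ\vert_U$.}
\vspace{0.2cm}

{\bf Remark 1}. The proof in [Na~4] starts from an arbitrary deformation over
$\bC[t]/(t^{k+1})$. It needs the extension of $\omega$ to that deformation, and
the degeneration in degree 2 of the relative Hodge spectral sequence of the
non-compact manifold $U$. It compares this spectral sequence with those of
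punctured neighborhoods of the singular points, studies $H^2$ on a resolution,
and finally applies the $T^1$-lifting theorem to two deformation functors. The
Poisson analogue [Na~5, Theorem 17] follows a similar plan. For primitive
symplectic varieties one can reduce to first order by the theorem of Bakker and
Lehn [B-L] that locally trivial deformations are unobstructed; that theorem
also rests on $T^1$-lifting and Hodge theory over Artinian rings.

None of these steps occurs below, and no result on deformations of symplectic
varieties is assumed. Instead we quote two general theorems on projective
varieties, (i-a) and (i-c), which involve neither deformations nor symplectic
forms. As in [Na~4], we use that the singular locus has codimension at least 4.
\vspace{0.2cm}

{\bf Remark 2}. (1) For manifolds, the idea of removing obstructions by means
of the sheaf $\cO/\bC$ of Hamiltonian vector fields is due to Kaledin and
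Verbitsky [Ka-V, \S 2], who follow Bogomolov. Kurnosov and Verbitsky [Ku-V]
developed it, and observed that it accounts for all deformations when every
class in $H^1(\Omega^1)$ has a closed representative. Their argument uses the
Dolbeault complex and the Tian--Todorov lemma. Lemma 4 is a \v{C}ech
counterpart, for which singularities make no difference. A central extension
plays a similar role for quantizations in [B-K].

(2) Lemma 1 is an argument of Enriques--Severi--Zariski type. In Lemma 2, the
device of splitting off a complement of type $(1,1)$ is taken from
[Na~4, \S 2, (i)] (cf. [Ko-Mo~1, (12.1.6)]), where it is applied to a
resolution of $Z$.

\section{Proof of Main Theorem}

Let $Z$ be as in Main Theorem and put $n := \dim Z$. We use the analytic
topology, and GAGA for coherent sheaves on $Z$. We write $T_Z$ for the sheaf of
derivations of $\cO_Z$, and $\bT^1 := \Ext^1(\Omega^1_Z,\cO_Z)$.
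\vspace{0.2cm}

(i) {\bf Results to be quoted}:
\vspace{0.12cm}

(i-a): Terminal singularities are rational, hence Cohen--Macaulay
[Ko-Mo~2, 5.22, 5.10]. For a projective variety with rational singularities,
the map $H^2(Z,\bC) \to H^2(Z,\cO_Z)$ is surjective [Kov].
\vspace{0.12cm}

(i-b): The singular locus of a terminal symplectic variety has codimension at
least 4 [Na~3]. (Terminality gives codimension at least 3, and the components
have even dimension by [K, Theorem 2.3].)
\vspace{0.12cm}

(i-c) (Grothendieck--Lefschetz theorem, in the form [R-S, Theorem 1]): If $X$
is a normal projective variety with $\dim X \geq 4$ and $Y$ is a general
hyperplane section, then the restriction map of divisor class groups
$\mathrm{Cl}(X) \to \mathrm{Cl}(Y)$ is bijective.
\vspace{0.12cm}

(i-d) (valid for any reduced complex space; cf. [Sch], [Pa]): Let $A' \to A$ be
a {\em small extension}, that is, a surjection of Artinian local
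$\bC$-algebras with one-dimensional kernel $\bC\epsilon$. A {\em lifting} of a
deformation $\cZ$ over $A$ is a deformation over $A'$ whose reduction is
identified with $\cZ$. If liftings exist, then $\bT^1$ acts transitively on
their isomorphism classes. On a lifting glued from products by automorphisms
$\phi_{ij}$, the image in $\bT^1$ of a class $[\theta_{ij}] \in H^1(Z,T_Z)$ acts
by $\phi_{ij} \mapsto \phi_{ij} + \epsilon\theta_{ij}$.
\vspace{0.2cm}

If $n < 4$, then $Z$ is non-singular by (i-b) and the theorem is classical. We
assume from now on that $n \geq 4$.
\vspace{0.2cm}

(ii) {\bf A threefold in the regular locus}:
By Serre vanishing we can embed $Z$ by a very ample line bundle $L$ such that
$$H^q(Z,\cF \otimes L^k) = 0 \qquad
(q,k \geq 1;\ \cF = \cO_Z \text{ or } \Omega^1_Z).$$
Cut $Z$ successively by $n-3$ general hyperplanes. By Bertini's theorem and
(i-b), each section is normal and irreducible, and the last one is a
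non-singular projective threefold $W$ contained in $U$.

Since $\Omega^1_Z$ is locally free near $W$, we have
$\Ext^1(\Omega^1_Z,\cO_W) = H^1(W,T_Z\vert_W)$. Let $\rho$ be the composite
$$\bT^1 \longrightarrow H^1(W,T_Z\vert_W)
\stackrel{\omega}{\cong} H^1(W,\Omega^1_Z\vert_W)
\longrightarrow H^1(W,\Omega^1_W).$$

{\bf Lemma 1}. {\em The map $\rho$ is injective, and the restriction map
$H^2(Z,\cO_Z) \to H^2(W,\cO_W)$ is bijective.}
\vspace{0.12cm}

{\em Proof}. Let $\cF$ be $\cO_Z$ or $\Omega^1_Z$. The variety $Z$ is
Cohen--Macaulay and $\omega^{n/2}$ trivializes its dualizing sheaf. So Serre
duality gives
$$\Ext^q(\cF,L^{-k}) \cong H^{n-q}(Z,\cF \otimes L^k)^* = 0
\qquad (q < n,\ k \geq 1).$$
The ideal sheaf $I$ of $W$ has the Koszul resolution
$$0 \to E_{n-3} \to \cdots \to E_1 \to I \to 0,$$
where $E_k$ is a direct sum of copies of $L^{-k}$. For $q \leq 3$ and
$1 \leq k \leq n-3$ we have $q+k-1 < n$, so that $\Ext^{q+k-1}(\cF,E_k) = 0$.
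Therefore $\Ext^q(\cF,I) = 0$ for $q \leq 3$, and
$$\Ext^q(\cF,\cO_Z) \cong \Ext^q(\cF,\cO_W) \qquad (q \leq 2).$$
This proves the second assertion, and shows that the first arrow in $\rho$ is
bijective. By the conormal sequence, the kernel of the last arrow is a quotient
of $H^1(W,L^{-1}\vert_W)^{\oplus (n-3)}$, which is zero by Kodaira vanishing.
Q.E.D.
\vspace{0.2cm}

(iii) {\bf Q-factoriality}: This hypothesis enters only through the next lemma.
\vspace{0.2cm}

{\bf Lemma 2}. {\em The restriction map $H^2(Z,\bQ) \to H^2(W,\bQ)$ is
surjective.}
\vspace{0.12cm}

{\em Proof}. Its image $H$ is a Hodge substructure [De]. As $H^2(W,\bQ)$ is
polarizable, $H$ has a complementary Hodge substructure $H'$. By (i-a) and
Lemma 1, $H \otimes \bC$ maps onto $H^2(W,\cO_W) = H^{0,2}(W)$. Hence $H'$ is of
type $(1,1)$, and it is spanned by divisor classes by the Lefschetz
$(1,1)$-theorem. By (i-c), applied $n-3$ times, each divisor class on $W$ comes
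from a Weil divisor on $Z$. A positive multiple of the latter is Cartier, and
so has a class in $H^2(Z,\bQ)$. Thus $H' \subset H$, which means that $H' = 0$.
Q.E.D.
\vspace{0.2cm}

(iv) {\bf Hamiltonian gluing}:
The form $\omega$ defines a Poisson bracket on $\cO_U$, the vector field
$\{f,\cdot\}$ corresponding to $df$ under $T_U \cong \Omega^1_U$. Since $Z$ is
normal, the bracket extends to $\cO_Z$.

The space $H^2(Z,\bC)$ is finite dimensional. So we can fix a Stein open cover
$\{V_i\}$ of $Z$ so fine that every class in $H^2(Z,\bC)$ is represented by a
\v{C}ech cocycle of locally constant functions. All cochains below refer to
this cover, which also computes $H^q(Z,\cO_Z)$. We write
$(\delta h)_{ijk} = h_{ij} + h_{jk} - h_{ik}$.

Let $P$ be the space of 1-cochains $h$ of $\cO_Z$ such that $\delta h$ is
locally constant. For $h \in P$ the vector fields $\{h_{ij},\cdot\}$ form a
cocycle of $T_Z$. Denote its image in $\bT^1$ by $\kappa(h)$.
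\vspace{0.2cm}

{\bf Lemma 3}. {\em The linear map $\kappa : P \to \bT^1$ is surjective, and
$\rho$ is bijective.}
\vspace{0.12cm}

{\em Proof}. Since $\rho$ is injective, it is enough to show that $\rho\kappa$
is surjective. By construction, $\rho\kappa(h)$ is the class of the cocycle
$d(h_{ij}\vert_W)$.

Let $\beta \in H^{1,1}(W)$. By Lemma 2 it is the restriction of the class of a
locally constant 2-cocycle $a$ on $Z$. The image of $\beta$ in $H^2(W,\cO_W)$ is
zero. By Lemma 1 the class of $a$ in $H^2(Z,\cO_Z)$ is then zero, so
$a = \delta h$ for some $h \in P$. In the holomorphic \v{C}ech--de Rham complex
of $W$, the total differential of $h\vert_W$ is $a\vert_W \pm d(h\vert_W)$.
Hence $d(h\vert_W)$ represents $\beta \in F^1H^2(W,\bC)$ up to sign, and its
class in $H^1(W,\Omega^1_W) = F^1/F^2 \cong H^{1,1}(W)$ is $\pm\beta$. Q.E.D.
\vspace{0.2cm}

Let $(A,\fm)$ be an Artinian local $\bC$-algebra, and extend the bracket
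$A$-linearly to $\cO_Z \otimes A$. Then $\cO_Z \otimes \fm$ is a sheaf of
nilpotent Lie algebras. It therefore carries the associative
Campbell--Hausdorff product
$$f * g = f + g + \tfrac{1}{2}\{f,g\} + \cdots.$$
If $e$ is central, for example locally constant, then
\begin{equation}
(f+e)*g = f*(g+e) = f*g + e.
\end{equation}
Each section $f$ gives an $A$-algebra automorphism
$\phi(f) := \exp\{f,\cdot\}$ of $\cO_Z \otimes A$, which is the identity modulo
$\fm$. We have $\phi(f)\phi(g) = \phi(f*g)$, and $\phi(f+e) = \phi(f)$ for
central $e$.

For a 1-cochain $f$ of $\cO_Z \otimes \fm$, put
$$c(f)_{ijk} := f_{ij} * f_{jk} - f_{ik}.$$
We call $f$ a {\em Hamiltonian gluing} over $A$ if $c(f)$ is locally constant.
In this case $\phi(f_{ij})\phi(f_{jk}) = \phi(f_{ik})$. So these automorphisms
glue the products $V_i \times \mathrm{Spec}\,A$ into a deformation $Z_f$ of $Z$.

Now let $(A',\fm') \to (A,\fm)$ be a small extension with kernel $\bC\epsilon$.
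Since $\epsilon\fm' = 0$, the subsheaf $\epsilon\cO_Z$ is central in
$\cO_Z \otimes \fm'$. For 1-cochains $f'$ of $\cO_Z \otimes \fm'$ and $h$ of
$\cO_Z$ we thus have
\begin{equation}
c(f' + \epsilon h) = c(f') + \epsilon\,\delta h, \qquad
\phi(f'_{ij} + \epsilon h_{ij}) = \phi(f'_{ij}) + \epsilon\{h_{ij},\cdot\}.
\end{equation}

{\bf Lemma 4}. {\em Every Hamiltonian gluing $f$ over $A$ lifts to a
Hamiltonian gluing over $A'$.}
\vspace{0.12cm}

{\em Proof}. Lift $f$ to any 1-cochain $f'$ of $\cO_Z \otimes \fm'$ and put
$c := c(f')$. Choose a splitting of vector spaces
$\fm' = \fm \oplus \bC\epsilon$. Then $c = c(f) + \epsilon b$, where $c(f)$ is
locally constant and $b$ is a 2-cochain of $\cO_Z$. In particular $c$ is
central, and (1) gives
\begin{align*}
(f'_{ij} * f'_{jk}) * f'_{kl} &= f'_{il} + c_{ikl} + c_{ijk}, \\
f'_{ij} * (f'_{jk} * f'_{kl}) &= f'_{il} + c_{ijl} + c_{jkl}.
\end{align*}
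By associativity $c$ is a cocycle, and hence so is its component $b$. By (i-a)
and the choice of the cover, there is a 1-cochain $h$ of $\cO_Z$ such that
$b + \delta h$ is locally constant. By (2), $f' + \epsilon h$ is a Hamiltonian
gluing. Q.E.D.
\vspace{0.2cm}

We can now prove Main Theorem.
\vspace{0.2cm}

{\bf Claim}. {\em Every deformation of $Z$ over an Artinian local
$\bC$-algebra is isomorphic to $Z_f$ for some Hamiltonian gluing $f$.}
\vspace{0.12cm}

{\em Proof}. We use induction on the length of the algebra, the case of $\bC$
being trivial. Let $\cZ'$ be a deformation over $A'$, let $A' \to A$ be a small
extension, and identify the reduction of $\cZ'$ with some $Z_f$. By Lemma 4,
$f$ lifts to a Hamiltonian gluing $f'$. Both $Z_{f'}$ and $\cZ'$ are liftings of
$Z_f$, so by (i-d) an element of $\bT^1$ carries the first to the second. By
Lemma 3 this element is $\kappa(h)$ for some $h \in P$. By (2) and (i-d),
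$f' + \epsilon h$ is a Hamiltonian gluing, and $\cZ' \cong Z_{f' + \epsilon h}$
as liftings of $Z_f$. Q.E.D.
\vspace{0.2cm}

By its construction $Z_f$ is trivial over each $V_i$. It is also trivial over
any other Stein open set $V$. Indeed, its gluing cocycle lies in the sheaf of
groups $\exp(T_Z \otimes \fm)$, which is a successive central extension of
copies of $T_Z$, and $H^1(V,T_Z) = 0$. This settles the Artinian case.

The passage to an arbitrary germ $(S,0)$ is the usual one (cf. [F-K]). Embed
$(\cZ,z)$ in $(\bC^N,0) \times (S,0)$ by equations $F(x,s) = 0$, where
$s = (s_\mu)$ are coordinates of an ambient space of $S$. Let $G_\nu(x,s)$
generate the ideal of $Z \times S$. In the induction above, each isomorphism
extends the preceding one. So we obtain compatible trivializations of $\cZ$
near $z$ over all infinitesimal neighborhoods of $0 \in S$. They give a
solution $u_\mu(x,s)$, $v_\nu(x,s)$, in vectors of formal power series, of
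$$F\Bigl(x + \sum s_\mu u_\mu,\ s\Bigr) = \sum v_\nu\, G_\nu(x,s).$$
By Artin's theorem [Ar, Theorem 1.2], a system of analytic equations with a
formal solution has a convergent one. This yields an $S$-morphism
$(Z,z) \times (S,0) \to (\cZ,z)$ which is the identity on the central fiber.
Since its source is flat over $S$, it is an isomorphism. Main Theorem is
proved.

\section{Applications}

We keep the notation of \S 2 and deduce the two corollaries.
\vspace{0.2cm}

{\em Proof of Corollary 1}. By the Claim and Lemma 4, every infinitesimal
deformation of $Z$ lifts along every small extension. So the Kuranishi space is
smooth. Its tangent space $\bT^1$ is isomorphic to $H^1(W,\Omega^1_W)$ by
Lemma 3. Q.E.D.
\vspace{0.2cm}

{\em Proof of Corollary 2}. Write $\cZ = Z_f$. By the Jacobi identity, the
automorphisms $\phi(f_{ij})$ preserve the Poisson bracket. Over $U$ they
therefore preserve the relative form $\omega \otimes 1$, and the copies of this
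form on the pieces $(V_i \cap U) \times \mathrm{Spec}\,A$ glue together. Q.E.D.

\end{document}
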